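\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\loc}[1]{\Vert #1\Vert_{\mathrm{loc}}}
\newcommand{\frob}[1]{\Vert #1\Vert_{\mathrm{F}}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

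\begin{document}

\title{Prethermalization for Square-Summable Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that a rapidly driven spin system at high temperature heats slowly when its couplings decay like $r^{-\alpha}$ with $d/2<\alpha\le d$. In this range, the standard heating bounds degenerate as the system grows. For random couplings, the energy survives for a time that is exponential in the frequency $\omega$, as Ho, Protopopov, and Abanin predicted from linear response. The same holds for the energy autocorrelation of a three-dimensional dipolar lattice. For arbitrary couplings with $\alpha<d$, the autocorrelation survives for a time $\exp(c\,\omega^{d/(2d-\alpha)})$, and this exponent is optimal in linear response. The argument uses orthogonality and, for the long random couplings, a uniform smoothness inequality that Huang, Niles-Weed, Tropp, and Ward applied to random matrix products.
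\end{abstract}
\maketitle

\section{Motivation}

Drive a quantum spin system at a frequency $\omega$ far above its local energy scale. To absorb one quantum from the drive, many spins must rearrange together, so the energy stays on a plateau for a long time. This effect is called \emph{prethermalization}. It is the reason that periodic driving can be used to engineer Hamiltonians in the laboratory.

The rigorous theory~\cite{KMS16,MKS16,ADHH17} gives a plateau of length $\ee^{c\omega}$, provided that the couplings at each site are absolutely summable. For couplings that decay like $r^{-\alpha}$ in $d$ dimensions, this means $\alpha>d$. Yet some of the clearest experiments use dipolar solids, where $\alpha=d=3$; see~\cite{Peng21,Beatrez21}.

Ho, Protopopov, and Abanin~\cite{HPA18} argued that the plateau should persist down to $\alpha>d/2$ when the couplings have random signs. They proved that the disorder-averaged absorption rate at high temperature is exponentially small \emph{in linear response}. Linear response keeps only the lowest order in the amplitude of the drive, so it does not control the actual evolution. To our knowledge, it has remained open to prove a long plateau, uniformly in the size of the system, for any $\alpha\le d$.

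This paper proves one, at high temperature, for the whole range $d/2<\alpha\le d$.

\section{Contributions}

Fix $d\ge1$ and $d/2<\alpha\le d$. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $\alpha$ and may change from line to line.

\subsection{Context: The Field at One Site}

Let $s_y$ be independent random signs, indexed by $N$ nonzero points of $\mathbb{Z}^d$. They produce the field $h=\sum_y |y|^{-\alpha}s_y$ at the origin. The largest value of $h$ can be of order $N^{1-\alpha/d}$, or $\log N$ when $\alpha=d$. On the other hand, Khintchine's inequality gives
\[
(\E|h|^p)^{1/p}\le \sqrt{p}\,\Big(\sum\nolimits_y |y|^{-2\alpha}\Big)^{1/2}\le C\sqrt{p}\quad\text{for $p\ge2$.}
\]
The existing heating bounds compare $\omega$ with the largest value of the field. At high temperature, we would like to compare it with the moments. The difficulty is that the spins do not commute, and they do not remain independent as they evolve.

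\subsection{A Driven System with Random Couplings}\label{sec:model}

Place a qubit at each point of a set $\Lambda\subset\mathbb{Z}^d$ of size $N$. For $u=(x,a)\in\Lambda\times\{1,2,3\}$, let $\sigma_u$ be the Pauli matrix of type $a$ at site $x$. Consider the Hamiltonian
\begin{equation}\label{eq:model}
H(t)=\sum_u B_u(t)\,\sigma_u+\frac12\sum_{u,v}J_{uv}(t)\,\sigma_u\sigma_v .
\end{equation}
The coefficients are real and measurable, with period $T=2\pi/\omega$. The matrix $J(t)$ is symmetric, and $J_{uv}=0$ when $u$ and $v$ share a site. Otherwise, for $u$ at $x$ and $v$ at $y$, we assume that
\begin{equation}\label{eq:decay}
|J_{uv}(t)|\le|x-y|^{-\alpha}.
\end{equation}
We also assume that $|B_u(t)|\le1$. Let $\bar H$ be the time average of $H$, and let $U(t)$ solve $U'=-\ii HU$ with $U(0)=I$. A state $\rho$ evolves to $\rho(t)=U(t)\rho\,U(t)^*$. We measure its distance from infinite temperature by the \emph{entropy deficiency}
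\[
\dfc(\rho):=N\log2+\tr(\rho\log\rho).
\]

There are two cases. In the \emph{deterministic case}, we make no further assumptions. In the \emph{random case}, $B$ is deterministic, $\E J(t)=0$ for each $t$, and the $3\times3$ blocks $J_e(\cdot)$ attached to the different pairs $e=\{x,y\}$ are independent random functions of time.

\begin{bigthm}[Random Couplings]\label{thm:intro}
In the random case, assume that $\omega\ge C$ and $1/N\le\eps\le1$. For each $t\ge0$,
\[
\E\sup_{\dfc(\rho)\le\eps N}\ \max_{0\le kT\le t}\ \frac{\big|\tr\rho(kT)\bar H-\tr\rho\bar H\big|}{N\sqrt\eps}
\le \frac C\omega+C(1+t)\big(\ee^{-c\omega}+\eps^{c}\big),
\]
where $k$ ranges over the integers.
\end{bigthm}

\noindent
Theorem~\ref{thm:intro} is a consequence of Theorem~\ref{thm:density}.

The denominator $N\sqrt\eps$ is the natural energy scale for these states; see Remark~\ref{rem:scale}. The constants do not depend on $N$, and the drive may be as strong as the static terms. The initial state may depend on the disorder, so it can be a Gibbs state of $\bar H$. Once $\eps\le\ee^{-\omega}$, the plateau lasts for a time $\ee^{c\omega}$, at an energy density that does not vanish as $N\to\infty$. Note that the temperature needed for the full exponential lifetime grows with $\omega$.

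\subsection{Proof Strategy}

Huang, Niles-Weed, Tropp, and Ward~\cite{HNTW} bound a product of random matrices one factor at a time. They split the effect of each factor into a conditional mean and a centered part. Centered parts add in quadrature in the Schatten $2$-norm. By uniform smoothness, they also add in quadrature in the Schatten $p$-norm, at the cost of a factor $\sqrt p$.

A similar splitting appears in the nested commutators of the high-frequency expansion. A commutator with $H$ either introduces a fresh variable, which is centered, or it consumes one of the few variables already present. Orthogonality controls the first kind of term, and duality controls the second. This recursion settles the problem at infinite temperature.

At positive energy density, the deficiency takes over the role that the logarithm of the dimension plays in~\cite{HNTW}: a state with deficiency $\Delta$ probes Schatten norms of index $p\approx\Delta$. This index is proportional to $N$, so we can afford the factor $\sqrt p$ only once. We therefore reorganize the expansion so that a coupling of length $2^j$ counts as a perturbation of order $j$. The truncated expansion then has finite range, and it is independent of the long couplings. Their effect is a matrix martingale, to which uniform smoothness applies.

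\subsection{Additional Results}

Theorem~\ref{thm:infinite} bounds the decay of the energy autocorrelation at infinite temperature, which is the kind of quantity measured in magnetic resonance. It gives these lifetimes, uniformly in $N$.
\[
\begin{array}{ll}
\text{Couplings}&\text{Lifetime at least}\\ \hline
\text{random}&\exp(c\,\omega)\\
\text{dipolar, on any finite subset of }\mathbb{Z}^3&\exp(c\,\omega)\\
\text{arbitrary, with }\alpha=d&\exp(c\,\omega/\log\omega)\\
\text{arbitrary, with }d/2<\alpha<d&\exp(c\,\omega^{d/(2d-\alpha)})
\end{array}
\]
Corollary~\ref{cor:dipolar} also treats dipolar lattices at positive energy density. Theorem~\ref{thm:sharp} exhibits a model whose linear response has exactly the stretched exponent in the last row. Thus, the exponential law of~\cite{HPA18} fails if the assumption on the signs is dropped.

\subsection{Roadmap}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:tools} assembles the inequalities that we need. The main results appear in Section~\ref{sec:main}. Section~\ref{sec:dipolar} applies them to dipolar lattices, and Section~\ref{sec:sharp} discusses optimality. The appendix proves an inequality for quadratic forms.

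\section{Related Work}\label{sec:related}

\subsection{Direct Connections}

The closest precedent is the linear-response theorem of Ho, Protopopov, and Abanin~\cite{HPA18}. We replace it with a bound on the evolution itself, and we also treat couplings with no disorder.

Kuwahara, Mori, and Saito~\cite{KMS16,MKS16} obtained an almost conserved energy by truncating the Floquet--Magnus series, and we follow them in this step. Their heating rate is $\exp(-c\,\omega/g)$, where $g$ is the sum of the interaction strengths at one site. Abanin, De Roeck, Ho, and Huveneers~\cite{ADHH17} developed a parallel theory, and Machado et al.~\cite{Machado20} studied power laws with $\alpha>d$. These results hold for all states. When $\alpha\le d$, however, the sum $g$ diverges with $N$, and they give no plateau in the thermodynamic limit.

\subsection{Uniform Smoothness in Quantum Dynamics}

Chen~\cite{Chen21} applied uniform smoothness to random Hamiltonians. Chen and Lucas~\cite{CL21} used it to prove light cones in the Frobenius norm for chains with power-law couplings. Shou et al.~\cite{Shou26} recently obtained optimal Frobenius light cones in every dimension. The idea that typical states feel the $\ell_2$ norm of the couplings is prominent in this literature. Those works concern the spreading of operators, and our argument does not require a light cone.

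\subsection{Operator Growth}

The splitting of a commutator into parts that raise and lower the size of an operator is standard; see Lucas~\cite{Lucas20}. Parker et al.~\cite{Parker19} relate the growth of nested commutators to the tails of spectral functions. Our lower bound uses a model in which the terms of a nested commutator cannot cancel, a device that appears in the work of Bouch~\cite{Bouch15} and Cao~\cite{Cao21}.

\section{Spin Inequalities via Orthogonality and Smoothness}\label{sec:tools}

\subsection{Notation and Background}

Let $\tau=2^{-N}\tr$ be the normalized trace, and let $\norm{\cdot}$ be the operator norm. For an operator $A$ on the spins, possibly random, set
\[
\norm{A}_p:=(\tau|A|^p)^{1/p}\quad\text{and}\quad\tn{A}_p:=(\E\norm{A}_p^p)^{1/p}.
\]
The symbol $\frob{\cdot}$ denotes the unnormalized Frobenius norm.

The Pauli strings $P$ are an orthonormal basis for $\norm{\cdot}_2$. The \emph{weight} and the \emph{diameter} of a string are the size and the diameter of its support. An operator has \emph{degree} at most $s$ if it is a sum of terms, each of which is a string of weight at most $s$ times a bounded function of at most $s$ of the random blocks $J_e$. It has \emph{range} at most $L$ if all of its strings have diameter at most $L$.

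For $A=\sum_Pa_PP$, define
\[
\loc{A}:=\max_{x\in\Lambda}\sum_{P:\,x\in\operatorname{supp}P}|a_P|.
\]
Strings with disjoint supports commute. Hence, if $G$ has degree at most $2$ and $A$ has degree at most $s$, then
\begin{equation}\label{eq:loc}
\loc{[G,A]}\le2(s+2)\loc{G}\loc{A}.
\end{equation}
For the same reason, the range of $[G,A]$ is at most the sum of the two ranges.

For Hermitian $A$, define
\[
\Phi_\Delta(A):=\sup\{|\tr\rho A|:\dfc(\rho)\le\Delta\}.
\]
This is a seminorm, and it is invariant under unitary conjugation. The Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\lambda\tr\rho A\le\dfc(\rho)+\log\tau(\ee^{\lambda A})\quad\text{for all real $\lambda$.}
\end{equation}

\subsection{Matrix-Valued Martingales}

The next inequality is due to Ricard and Xu~\cite{RX16}, building on the uniform smoothness theorem of Ball, Carlen, and Lieb~\cite{BCL94}. We quote the case $q=p$ of~\cite[Prop.~4.3]{HNTW}.

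\begin{fact}[Subquadratic Averages]\label{fact:smooth}
If the random matrices $X,Y$ satisfy $\E[Y\mid X]=0$, then
\[
\tn{X+Y}_p^2\le\tn{X}_p^2+(p-1)\tn{Y}_p^2\quad\text{for $p\ge2$.}
\]
\end{fact}

It controls a martingale in all states of a given deficiency at once.

\begin{corollary}[Martingales]\label{cor:mart}
Let $X=\sum_iX_i$ be a sum of Hermitian martingale differences with $\norm{X_i}\le a_i$, and put $a^2=\sum_ia_i^2$. For $\Delta\ge1$, we have $\E\Phi_\Delta(X)\le4a\sqrt\Delta$.
\end{corollary}

\begin{proof}
Iterating Fact~\ref{fact:smooth} gives $\tn{X}_{2k}^2\le2ka^2$. Since $(2k)!\ge k!\,k^k$, it follows that $\E\tau\cosh(\lambda X)\le\exp(2\lambda^2a^2)$. By~\eqref{eq:gibbs} and Jensen's inequality,
\[
\lambda\E\Phi_\Delta(X)\le\Delta+\log\big(2\E\tau\cosh(\lambda X)\big)\le2\Delta+2\lambda^2a^2\quad\text{for $\lambda>0$.}
\]
Take $\lambda=\sqrt\Delta/a$.
\end{proof}

\subsection{Operators of Finite Range and Quadratic Forms}

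For an operator of finite range, the Schatten $2$-norm gives the leading term when $\Delta/N$ is small.

\begin{lemma}[Finite Range]\label{lem:near}
Let $A$ be Hermitian and traceless, with range at most $L\in\mathbb{N}$. Then
\[
\Phi_\Delta(A)\le3^d\big(2\sqrt\Delta\,\norm{A}_2+\Delta L^d\loc{A}\big).
\]
\end{lemma}

\begin{proof}
Partition $\mathbb{Z}^d$ into the cubes $Lk+[0,L)^d$ with $k\in\mathbb{Z}^d$. Assign each string of $A$ to one cube that it meets, which gives $A=\sum_kA_k$. Each $A_k$ is traceless, it is supported in $Lk+[-L,2L)^d$, and its norm is at most $b:=L^d\loc{A}$.

Let $A'$ be the sum of the $A_k$ over one of the $3^d$ residue classes of $k$ modulo $3$. These terms have disjoint supports, so $\tau(\ee^{\lambda A'})$ factors. Because $\ee^y\le1+y+y^2$ for $|y|\le1$, we get $\log\tau(\ee^{\pm\lambda A'})\le\lambda^2\norm{A}_2^2$ for $0<\lambda\le1/b$. Apply~\eqref{eq:gibbs} with $\lambda=\min\{\sqrt\Delta/\norm{A}_2,1/b\}$, and sum over the classes.
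\end{proof}

In the deterministic case, the following inequality of Hanson--Wright type substitutes for Corollary~\ref{cor:mart}. Its proof is in Appendix~\ref{app}.

\begin{lemma}[Quadratic Forms]\label{lem:quad}
Partition $\Lambda$ into cells. Let $G_u$ be traceless Hermitian operators of norm at most one. Assume that each is supported in one cell, with at most $b$ of them in any cell. Let $W$ be a real symmetric matrix with $W_{uv}=0$ when $u$ and $v$ belong to the same cell. Then
\[
\Phi_\Delta\Big(\sum\nolimits_{u,v}W_{uv}G_uG_v\Big)\le8b\sqrt\Delta\,\frob{W}+64\,b\Delta\norm{W}.
\]
\end{lemma}

\subsection{Commutators}

In a nested commutator, each variable can occur more than once, so the centered terms are not exactly orthogonal. The loss is controlled by the degree.

Let $\E_x$ be the normalized partial trace over site $x$, and let $\E_e$ be the expectation over the block $J_e$. These maps are commuting orthogonal projections for $\tn{\cdot}_2$. Write $Q_i=1-\E_i$, where $i$ runs either over the sites or over the pairs. If $A$ and the $A_i$ have degree at most $s$, then
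\begin{equation}\label{eq:orth}
\sum_i\tn{Q_iA}_2^2\le s\,\tn{A}_2^2\quad\text{and}\quad
\tn{\textstyle\sum_iQ_iA_i}_2^2\le s\sum_i\tn{A_i}_2^2.
\end{equation}
To see this, decompose into joint eigenspaces of the $Q_i$. On each eigenspace that occurs, at most $s$ of the $Q_i$ are nonzero. The first bound is immediate, and the second follows from the Cauchy--Schwarz inequality.

\begin{proposition}[One Commutator]\label{prop:comm}
Let $A$ have degree at most $s\ge1$.
\begin{enumerate}
\item If $G=\sum_uB_u\sigma_u$ with $|B_u|\le1$, then $\tn{[G,A]}_2\le4s\,\tn{A}_2$.
\item Let $G=\sum_eh_e$, where $h_e$ is a Hermitian operator on the pair $e$ that depends only on $J_e$, with $\E h_e=0$ and $\norm{h_e}\le w_e$. Put $w^2=\max_x\sum_{e\ni x}w_e^2$. Then $\tn{[G,A]}_2\le6sw\,\tn{A}_2$.
\item Let $G=\frac12\sum_{u,v}W_{uv}\sigma_u\sigma_v$, where $W$ is deterministic, real, symmetric, and zero within sites. Let $\kappa_W(s)$ be the largest norm of a submatrix formed by the columns of $W$ that belong to at most $s$ sites. Then $\tn{[G,A]}_2\le8s\,\kappa_W(s)\tn{A}_2$.
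\end{enumerate}
\end{proposition}

\begin{proof}
For (1), write $G=\sum_xh_x$ with $\norm{h_x}\le2$. Since $[h_x,A]=Q_x[h_x,Q_xA]$, the claim follows from the two bounds in~\eqref{eq:orth}.

For (2), observe that $h_e$ commutes with $\E_x\E_yA$ when $e=\{x,y\}$. Therefore,
\begin{equation}\label{eq:edge}
\sum_e\tn{[h_e,A]}_2^2\le\sum_{e=\{x,y\}}4w_e^2\big(\tn{Q_xA}_2^2+\tn{Q_yA}_2^2\big)\le4w^2s\,\tn{A}_2^2.
\end{equation}
Split each term of the commutator into a centered part and a conditional mean:
\[
[G,A]=\sum_eQ_e[h_e,A]+Y\quad\text{where}\quad Y:=\sum_e\E_e[h_e,A].
\]
All of these terms have degree at most $s+1$. By~\eqref{eq:orth} and~\eqref{eq:edge}, the centered sum has norm at most $2w\sqrt{s(s+1)}\,\tn{A}_2$. Since $h_e$ is centered, $\E_e[h_e,A]=\E_e[h_e,Q_eA]$. Thus,
\[
\tn{Y}_2^2=\sum_e\big\langle[h_e,\E_eY],\,Q_eA\big\rangle\le2w\sqrt{s+1}\,\tn{Y}_2\cdot\sqrt s\,\tn{A}_2.
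\]
The inequality uses Cauchy--Schwarz, the computation~\eqref{eq:edge} with $\tn{Q_x\E_eY}_2\le\tn{Q_xY}_2$, and~\eqref{eq:orth}. Add the two contributions.

For (3), a term $\sigma_u\sigma_v$ fails to commute with a string only if they anticommute at exactly one of its two sites. In the commutator, the other site then either enters or leaves the support. The map $\ad_G=[G,\cdot\,]$ is self-adjoint, so $\ad_G=\mathcal C+\mathcal C^*$, where $\mathcal C$ is the part that raises the weight by one:
\[
\mathcal CA=\sum_y\sum_{v\text{ at }y}\sigma_v\E_y(A_v)\quad\text{with}\quad A_v:=\sum_uW_{vu}[\sigma_u,A].
\]
The term indexed by $y$ is centered at $y$, so~\eqref{eq:orth} gives $\tn{\mathcal CA}_2^2\le(s+1)\sum_v\tn{A_v}_2^2$. Let $A^S$ collect the strings of $A$ with support exactly $S$. The map $[\sigma_u,\cdot\,]$ preserves this orthogonal decomposition, and it annihilates $A^S$ unless the site of $u$ lies in $S$. Hence,
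\[
\sum_v\tn{A_v}_2^2\le\kappa_W(s)^2\sum_S\sum_u\tn{[\sigma_u,A^S]}_2^2\le8s\,\kappa_W(s)^2\tn{A}_2^2.
\]
So $\mathcal C$ has norm at most $4s\,\kappa_W(s)$ on the span of the strings of weight at most $s$. Since $\mathcal C^*$ maps this span into itself, it obeys the same bound there.
\end{proof}

\subsection{History}

Corollary~\ref{cor:mart} is a form of the matrix Azuma inequality; compare~\cite{Naor12,Tropp12}. The use of~\eqref{eq:gibbs} to control a state that cannot be computed comes from the relative entropy method for hydrodynamic limits~\cite{Yau91}. The proof of Lemma~\ref{lem:quad} combines a chain-rule argument in the manner of Marton~\cite{Marton86} with the usual decoupling of a quadratic form~\cite{RV13}.

\section{Slow Heating}\label{sec:main}

This section constructs an almost conserved energy. The cases differ through three parameters:
\[
\begin{array}{llll}
&g(s)&M&\nu\\ \hline
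\text{random}&1&\omega&1\\
\text{deterministic, }\alpha<d&s^{1-\alpha/d}&\omega^{d/(2d-\alpha)}&1+\sup_t\norm{J(t)}\\
\text{deterministic, }\alpha=d&1+\log s&\omega/\log\omega&1+\sup_t\norm{J(t)}
\end{array}
\]
In each case, $g$ is nondecreasing and $1\le g(s)\le2\sqrt s$. We will truncate an expansion at an integer order $m\ge1$ that satisfies
\begin{equation}\label{eq:order}
Tm\,g(m)\le\delta,
\end{equation}
where $\delta$ is a small constant. For a suitable constant $c_0>0$ and $\omega\ge C$, condition~\eqref{eq:order} holds whenever $m\le c_0M$, and $c_0M\ge1$. Finally, set $\theta:=2^{-(\alpha-d/2)}<1$.

\subsection{Decomposition by Scale}

Put $\ell=1$ in the random case and $\ell=m^{1/d}$ in the deterministic case. Write $H=\sum_{j\ge1}H_j$, where $H_1$ contains the fields and the pairs with $|x-y|<2\ell$. For $j\ge2$, the term $H_j$ contains the pairs with $2^{j-1}\ell\le|x-y|<2^j\ell$. The sum is finite.

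\begin{lemma}[One Scale]\label{lem:scale}
At every time, for each $A$ of degree at most $s$ with $1\le s\le m+1$,
\begin{gather}
\tn{H_j}_2\le C\theta^j\sqrt N\quad\text{and}\quad\tn{[H_j,A]}_2\le C\theta^js\,g(s)\tn{A}_2;\label{eq:letter2}\\
\loc{H_j}\le C2^{dj}g(m).\label{eq:letter1}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $H_j$ itself follow by summing~\eqref{eq:decay} or its square. In particular, $\sum_{|y|\ge r}|y|^{-2\alpha}\le Cr^{d-2\alpha}$ for $r\ge1$. In the random case, the commutator bound is then Proposition~\ref{prop:comm}, parts (1) and (2).

In the deterministic case, we must bound $\kappa_W(s)$, which is subadditive in $W$. For couplings of length at least $r$, use the Frobenius norm of the submatrix to get $\kappa_W(s)\le C\sqrt s\,r^{d/2-\alpha}$. With $r=2^{j-1}\ell$, this is at most $C\theta^jg(s)$, which settles $j\ge2$. For $j=1$, split at $r=s^{1/d}$. The longer couplings contribute at most $Cg(s)$ by the same estimate. The shorter ones contribute at most $Cg(s)$ because the norm of a symmetric matrix is bounded by its largest absolute row sum.
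\end{proof}

\subsection{A Graded High-Frequency Expansion}

We need the following consequence of the explicit formula for the Magnus series~\cite{MP70,Str87}.

\begin{fact}[Magnus Series]\label{fact:magnus}
Let $V$ be the propagator of $V'=-\ii G(t)V$ over an interval of length $T$. If $T\sup_t\norm{G(t)}$ is small enough, then $(\ii/T)\log V=\sum_{n\ge1}\Omega_n$. The term $\Omega_1$ is the average of $G$. The term $\Omega_n$ is the integral of
\[
[G(t_n),[\,\cdots[G(t_2),G(t_1)]\cdots]]
\]
against a complex measure that does not depend on $G$ and has total variation at most $T^{n-1}$.
\end{fact}

Indeed, the formula is a sum over $n!$ permutations, with coefficients of modulus at most one, of integrals over a simplex of volume $T^n/n!$.

For small real $z$, let $U_z(t,t')$ be the propagator of $H^z:=\sum_jz^jH_j$. Define Hermitian operators $F_r(t)$ as the Taylor coefficients in
\[
F^z(t):=\frac\ii T\log U_z(t+T,t)=\sum_{r\ge1}z^rF_r(t).
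\]
The function $F^z$ has period $T$, and $F^z(t)=U_z(t,0)F^z(0)U_z(t,0)^*$. Differentiate, and compare coefficients to see that $\partial_tF_r=-\ii\sum_{j<r}[H_j,F_{r-j}]$. Only finitely many coefficients will be used, so convergence at $z=1$ is not needed. Set
\begin{equation}\label{eq:KR}
K:=\sum_{r\le m}F_r\quad\text{and}\quad R:=\partial_tK+\ii[H,K]=\ii\sum_{r\le m}\ \sum_{j>m-r}[H_j,F_r].
\end{equation}
Our effective Hamiltonian is $D:=K(0)$. Since $K$ is periodic,
\begin{equation}\label{eq:duhamel}
U(kT)^*D\,U(kT)-D=\int_0^{kT}U(t)^*R(t)\,U(t)\,\mathrm dt .
\end{equation}

\begin{proposition}[Growth of the Expansion]\label{prop:growth}
Assume~\eqref{eq:order} with $\delta$ small enough. For $r\le m$ and at every time,
\begin{gather}
\tn{F_r-\bar H_r}_2\le CTr\,\theta^{r/2}\sqrt N,\label{eq:F2}\\
\sum_{r\le m}\ \sum_{j>m-r}\tn{[H_j,F_r]}_2\le C\theta^{m/4}\sqrt N,\label{eq:R2}
\end{gather}
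where $\bar H_r$ is the time average of $H_r$. Moreover, $F_r$ is traceless, it has range at most $2^r\ell$, and it depends only on $H_1,\dots,H_r$. There is a constant $C_0$ for which $\sum_{r\le m}\loc{F_r}\le C_0^m$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:magnus}, the coefficient $F_r$ is a sum over $n\le r$ and over the $\binom{r-1}{n-1}$ compositions $j_1+\dots+j_n=r$. Each summand is an integral, with total variation at most $T^{n-1}$, of the words
\[
[H_{j_n}(t_n),[\,\cdots[H_{j_2}(t_2),H_{j_1}(t_1)]\cdots]].
\]
Such a word is traceless, its degree is at most $n+1$, and its range is at most $\ell\sum_i2^{j_i}\le2^r\ell$. The term with $n=1$ is $\bar H_r$.

Let $n\ge2$, and apply~\eqref{eq:letter2} from the inside out. The first commutator costs a factor $C\theta^{j_2}$, and each later one costs at most $C\theta^{j_i}m\,g(m)$. Since $\binom{r-1}{n-1}\le r\binom{r-2}{n-2}$,
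\[
\tn{F_r-\bar H_r}_2\le CTr\,\theta^r\sqrt N\sum_{n=2}^r\binom{r-2}{n-2}(C\delta)^{n-2}\le CTr\,\theta^r(1+C\delta)^r\sqrt N .
\]
Choose $\delta\le1$ so that $1+C\delta\le\theta^{-1/2}$. This proves~\eqref{eq:F2}. As $Tr\le1$, we also get $\tn{F_r}_2\le C\theta^{r/2}\sqrt N$. One more use of~\eqref{eq:letter2} bounds the left side of~\eqref{eq:R2} by $Cm^3\theta^{m/2}\sqrt N$, which suffices.

The same count, with~\eqref{eq:loc} and~\eqref{eq:letter1} in place of~\eqref{eq:letter2}, gives $\loc{F_r}\le Cg(m)2^{dr}(1+C\delta)^{r-1}$. Sum over $r\le m$.
\end{proof}

\subsection{Infinite Temperature}

\begin{theorem}[Energy Autocorrelation]\label{thm:infinite}
Assume that $\omega\ge C$. In each case, there is a Hermitian operator $D$ such that, for all nonnegative multiples $t$ of $T$,
\[
\tn{D-\bar H}_2\le C\sqrt N/\omega\quad\text{and}\quad\tn{U(t)^*D\,U(t)-D}_2\le C\sqrt N\,t\,\ee^{-cM}.
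\]
Consequently,
\begin{equation}\label{eq:auto}
0\le\frac1N\E\Big[\tau(\bar H^2)-\tau\big(U(t)^*\bar H\,U(t)\,\bar H\big)\Big]\le C\big(\omega^{-1}+t\,\ee^{-cM}\big)^2 .
\end{equation}
In the deterministic case, if $\omega\ge C\nu$, then these statements also hold with $\omega/\nu$ in place of $M$.
\end{theorem}

\begin{proof}
Take $m=\lfloor c_0M\rfloor$. We have
\begin{equation}\label{eq:DH}
D-\bar H=\sum_{r\le m}\big(F_r(0)-\bar H_r\big)-\sum_{j>m}\bar H_j .
\end{equation}
By~\eqref{eq:F2} and~\eqref{eq:letter2}, its norm is at most $C\sqrt N(T+\theta^m)\le C\sqrt N/\omega$. The second bound follows from~\eqref{eq:duhamel} and~\eqref{eq:R2}. The bracket in~\eqref{eq:auto} equals $\frac12\norm{U(t)^*\bar HU(t)-\bar H}_2^2$, so the triangle inequality gives~\eqref{eq:auto}.

For the last claim, use the trivial decomposition $H_1=H$. The proof of Lemma~\ref{lem:scale} gives $\kappa_J(s)\le Cg(s)$, and clearly $\kappa_J(s)\le\nu$. So~\eqref{eq:letter2} holds with $\min\{g,\nu\}$ in place of $g$. The bounds~\eqref{eq:F2} and~\eqref{eq:R2} used only~\eqref{eq:letter2} and~\eqref{eq:order}, and we may now take $m=\lfloor c\,\omega/\nu\rfloor$.
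\end{proof}

\subsection{Positive Energy Density}

The Schatten $2$-norm detects energies of order $\sqrt N$. We now pass to states whose energy may be of order $N$.

\begin{theorem}[The Prethermal Plateau]\label{thm:density}
Assume that $\omega\ge C$ and $1/N\le\eps\le\nu^{-2}$. Put
\[
\Delta:=\eps N\quad\text{and}\quad\eta:=\ee^{-cM}+(\nu^2\eps)^c .
\]
In each case, there is a Hermitian operator $D$ such that, for all $t\ge0$,
\begin{align*}
\E\Phi_\Delta(D-\bar H)&\le CN\sqrt\eps\,(\omega^{-1}+\eta);\\
\E\max_{0\le kT\le t}\Phi_\Delta\big(U(kT)^*D\,U(kT)-D\big)&\le CN\sqrt\eps\;t\,\eta .
\end{align*}
\end{theorem}

Theorem~\ref{thm:intro} follows because $\Phi_\Delta$ is a unitarily invariant seminorm.

\begin{proof}
Let $m\le c_0M$ be a positive integer, to be selected at the end. Let $j_0=qm$, where $q$ is a large constant integer. Separate the long couplings by writing
\[
V:=\sum_{j>j_0}H_j\quad\text{and}\quad R=R'+\ii[V,K].
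\]
Thus $R'$ consists of the terms of~\eqref{eq:KR} with $j\le j_0$. We suppress the time variable.

\emph{Long couplings: the random case.} Write $V=\sum_eh_e$ as a sum over pairs. The operator $K$ depends only on $H_1,\dots,H_m$, so the $h_e$ are independent and centered, conditionally on $K$. Therefore, $\ii[V,K]=\sum_e\ii[h_e,K]$ is a sum of martingale differences. For $e=\{x,y\}$,
\[
\norm{[h_e,K]}\le4\norm{h_e}\loc{K}\le36\,C_0^m|x-y|^{-\alpha}.
\]
Corollary~\ref{cor:mart} yields
\begin{equation}\label{eq:farR}
\E\Phi_\Delta(\ii[V,K])\le C\,C_0^m\,\theta^{j_0}\sqrt{\Delta N}.
\end{equation}
It also yields $\E\Phi_\Delta(\bar V)\le C\theta^{j_0}\sqrt{\Delta N}$ for the time average $\bar V$.

\emph{Long couplings: the deterministic case.} Let $W$ be the coupling matrix of $V$. Summing~\eqref{eq:decay} and its square, we obtain
\[
\frob{W}\le C\theta^{j_0}\sqrt N\quad\text{and}\quad\norm{W}\le\norm{J}+\norm{J-W}\le\nu+C2^{dj_0}g(m).
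\]
Let $L=\lceil2^m\ell\rceil$, which bounds the range of $K$. If $q$ is large, then each pair in $V$ has length greater than $3L\sqrt d$. The operator $G_u:=\ii[\sigma_u,K]$ is Hermitian and traceless. It has norm at most $2C_0^m$, and it is supported within distance $L$ of the site of $u$. By the Leibniz rule,
\[
\ii[V,K]=\sum_{u,v}W_{uv}\,G_u\sigma_v .
\]
Use the cubes from Lemma~\ref{lem:near}, and restrict $u$ to the cubes in one residue class. The enlarged cubes $Lk+[-L,2L)^d$ in this class partition $\mathbb{Z}^d$ into cells. Each of the operators $G_u$ and $\sigma_v$ is supported in one cell, and the two cells differ when $W_{uv}\ne0$. After normalizing the $G_u$ and symmetrizing the coefficients, apply Lemma~\ref{lem:quad} to this joint family, with $b=6(3L)^d$. Sum over the classes to reach
\begin{equation}\label{eq:farD}
\Phi_\Delta(\ii[V,K])\le C_1^m\big(\theta^{j_0}\sqrt{\Delta N}+\Delta\norm{W}\big),
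\end{equation}
where $C_1$ does not depend on $q$. Lemma~\ref{lem:quad}, with single sites as cells, gives the same bound for $\Phi_\Delta(V)$. Averaging over time then controls $\Phi_\Delta(\bar V)$.

Now fix $q$ so large that $\max\{C_0,C_1\}\,\theta^q\le\theta$. By~\eqref{eq:farR} and~\eqref{eq:farD}, in both cases,
\begin{equation}\label{eq:far}
\E\Phi_\Delta(\ii[V,K])+\E\Phi_\Delta(\bar V)\le C\theta^m\sqrt{\Delta N}+C^m\nu\Delta .
\end{equation}

\emph{Short couplings.} The operator $R'$ is Hermitian and traceless. By Proposition~\ref{prop:growth}, \eqref{eq:loc}, and~\eqref{eq:letter1}, its range and its local norm are at most $C^m$. Apply Lemma~\ref{lem:near} to each realization, and invoke~\eqref{eq:R2}:
\[
\E\Phi_\Delta(R')\le C\theta^{m/4}\sqrt{\Delta N}+C^m\Delta .
\]
By~\eqref{eq:DH}, the same reasoning applies to $D-\bar H+\bar V$, and it gives
\[
\E\Phi_\Delta(D-\bar H+\bar V)\le C(T+\theta^m)\sqrt{\Delta N}+C^m\Delta .
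\]

\emph{Choice of the order.} Combine these bounds with~\eqref{eq:far}. For a constant $C_2>1$, and with $\eta_m:=\theta^{m/4}+C_2^m\nu\sqrt\eps$,
\[
\E\Phi_\Delta(R)\le CN\sqrt\eps\,\eta_m\quad\text{and}\quad\E\Phi_\Delta(D-\bar H)\le CN\sqrt\eps\,(T+\eta_m).
\]
Let $m$ be the integer part of
\[
\min\Big\{c_0M,\ 1+\frac{\log(1/(\nu^2\eps))}{4\log C_2}\Big\}.
\]
Then $m\ge1$ and $C_2^m\nu\sqrt\eps\le C_2(\nu^2\eps)^{1/4}$, so that $\eta_m\le C\eta$. Last, \eqref{eq:duhamel} bounds the maximum in the theorem by $\int_0^t\Phi_\Delta(R(t'))\,\mathrm dt'$. Take the expectation.
\end{proof}

\begin{remark}[The Energy Scale]\label{rem:scale}
Suppose that the nearest-neighbor terms $\bar h_e$ of $\bar H$ satisfy $\sum_e\norm{\bar h_e}_2^2\ge aN$. These pairs split into $2d$ matchings, and one of them carries at least $aN/(2d)$ of the sum. Take the product over that matching to form the state
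\[
\rho=2^{-N}\prod\nolimits_e\big(I-\tfrac19\sqrt\eps\,\bar h_e\big).
\]
Its deficiency is at most $\sum_e\eps\norm{\bar h_e}_2^2/81\le\eps N$, and its energy is at most $-aN\sqrt\eps/(18d)$. A Gibbs state of positive temperature minimizes the energy among states of no smaller entropy. So a Gibbs state with deficiency $\eps N$ has energy at least this large in magnitude, and Theorem~\ref{thm:density} bounds the \emph{fraction} of that energy that is lost.
\end{remark}

\section{Application: Dipolar Lattices}\label{sec:dipolar}

\subsection{Bounds for the Lifetime}

Take $d=\alpha=3$. Up to a choice of units, the dipolar coupling between sites with displacement $r$ is the $3\times3$ matrix
\[
\Gamma(r)=\frac{1}{2|r|^3}\Big(I-\frac{3rr^{\mathsf T}}{|r|^2}\Big).
\]

\begin{corollary}[Dipolar Lattices]\label{cor:dipolar}
Let $\Lambda$ be any finite subset of $\mathbb{Z}^3$. Assume that the blocks of $J(t)$ are $O_x(t)^{\mathsf T}\,\Gamma(x-y)\,O_y(t)$, where the $O_x(t)$ are $T$-periodic rotations. For $\omega\ge C$, the autocorrelation bound~\eqref{eq:auto} holds with $M=\omega$. For $1/N\le\eps\le c$, the conclusions of Theorem~\ref{thm:density} hold with $\eta=\ee^{-c\,\omega/\log\omega}+\eps^c$.
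\end{corollary}

\begin{proof}
Since $\norm{\Gamma(r)}=|r|^{-3}$, condition~\eqref{eq:decay} holds. It remains to show that $\nu\le C$. The rotations do not affect $\norm{J}$. Principal-value convolution with $\Gamma$ is bounded on $L_2(\mathbb{R}^3;\mathbb{R}^3)$ because its Fourier multiplier is a multiple of $I-3\xi\xi^{\mathsf T}/|\xi|^2$. Compress this operator to the functions that are constant on unit cubes. The result is a bounded matrix whose blocks differ from $\Gamma(x-y)$ by $O((1+|x-y|)^{-4})$, where we put $\Gamma(0)=0$. The difference has bounded absolute row sums, so it has bounded norm. Restriction to $\Lambda$ cannot increase the norm.
\end{proof}

\subsection{Comparison with Prior Work}

For a full cube of dipoles, the bound in~\cite{KMS16,MKS16} gives a lifetime of order $\exp(c\,\omega/\log N)$. Corollary~\ref{cor:dipolar} removes the dependence on $N$. It applies to every pattern of dilution, with no averaging.

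The result also covers a static experiment. Place the dipoles in a strong field $\frac\omega2\sum_x\sigma_{(x,3)}$. In the rotating frame, the Hamiltonian has the form in Corollary~\ref{cor:dipolar}, and $\bar H$ is the secular part of the dipolar interaction. Thus, at infinite temperature, the autocorrelation of the secular dipolar energy survives for a time that is exponential in the field.

\section{Optimality and Extensions}\label{sec:sharp}

\subsection{The Stretched Exponent}

Assume that $d/2<\alpha<d$, and set $\gamma=d/(2d-\alpha)<1$. Let $\Lambda$ be a cube, and write $X,Y,Z$ for the Pauli matrices. Consider
\[
H_0=\sum_{\{x,y\}}|x-y|^{-\alpha}\,(Z_xZ_y-X_xX_y)\quad\text{and}\quad V=\sum_xY_x .
\]
Let $\mu$ be the spectral measure of $\ad_{H_0}$ in the unit vector $V/\sqrt N$. By the golden rule, $\mu$ determines the absorption from a weak drive $V\cos\omega t$ at high temperature.

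\begin{theorem}[Linear Response]\label{thm:sharp}
For $C\le\omega\le cN^{1/\gamma}$,
\[
\exp(-C\omega^\gamma)\le\mu\{|\lambda|\ge\omega\}\le\exp(-c\,\omega^\gamma).
\]
\end{theorem}

\begin{proof}
The even moments of $\mu$ are $\mu_{2n}=\norm{\ad_{H_0}^nV}_2^2/N$. We claim that
\begin{equation}\label{eq:moments}
\mu_{2n}\le(Cn^{1/\gamma})^{2n}\ \text{ for all $n\ge1$},\qquad\mu_{2n}\ge(cn^{1/\gamma})^{2n}\ \text{ for odd $n<N$}.
\end{equation}
Given the claim, Markov's inequality with $n\approx c\,\omega^\gamma$ proves the upper bound. For odd $n<N$, the Paley--Zygmund inequality gives
\[
\mu\{\lambda^{2n}\ge\mu_{2n}/2\}\ge\frac{\mu_{2n}^2}{4\mu_{4n}}\ge\ee^{-Cn}.
\]
An odd $n\approx C\omega^\gamma$ then proves the lower bound.

The first part of~\eqref{eq:moments} follows by iterating Proposition~\ref{prop:comm}(3), since $s\,\kappa_J(s)\le Cs^{2-\alpha/d}=Cs^{1/\gamma}$.

For the second part, let $\mathcal D$ be the part of $\ii\ad_{H_0}$ that raises the weight. The component of $(\ii\ad_{H_0})^nV$ of weight $n+1$ is $\sum_x\mathcal D^nY_x$. The map $\mathcal D$ sums over a site $x$ in the support and a site $y$ outside it. It multiplies by their coupling, and it makes the replacement
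\[
X_x\mapsto-2Y_xZ_y,\qquad Y_x\mapsto2X_xZ_y+2Z_xX_y,\qquad Z_x\mapsto-2Y_xX_y .
\]
A step with a negative sign increases the number of $Y$ factors by one, and a step with a positive sign decreases it by one. Hence, the final string determines the number of negative steps, and no cancellation occurs. In particular, $N\mu_{2n}\ge\sum_x\norm{\mathcal D^nY_x}_2^2$, and each term can only decrease if we reduce the couplings.

Fix $x$. Choose a set $S\subset\Lambda$ of $n+1$ sites that contains $x$ and has diameter at most $Cn^{1/d}$. Reduce the couplings to $\zeta=cn^{-\alpha/d}$ within $S$ and to zero elsewhere. Let $\varphi$ be the linear map that sends a string to the monomial $p_1^{\#X}p_2^{\#Y}p_3^{\#Z}$. For a string $P$ of weight $k$ within $S$, we have $\varphi(\mathcal DP)=\zeta\,(n+1-k)\,\partial\varphi(P)$, where $\partial$ is differentiation along the flow
\[
\dot p_1=-2p_2p_3,\qquad\dot p_2=4p_1p_3,\qquad\dot p_3=-2p_1p_2 .
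\]
Therefore, $\varphi(\mathcal D^nY_x)=\zeta^nn!\,\partial^np_2$.

The flow has the solution $p_2=\tanh2t$ and $p_1=p_3=(\operatorname{sech}2t)/\sqrt2$. Let $p^0$ be its value at $t=0$, which is a unit vector. For odd $n$, the $n$th Taylor coefficient of $\tanh$ has modulus at least $2(2/\pi)^{n+1}$, so $|\partial^np_2(p^0)|\ge n!$. Every string in $\mathcal D^nY_x$ has support exactly $S$, and $\sum_P\varphi(P)(p^0)^2=1$ when $P$ ranges over all strings with that support. By the Cauchy--Schwarz inequality,
\[
\norm{\mathcal D^nY_x}_2\ge|\varphi(\mathcal D^nY_x)(p^0)|\ge\zeta^n(n!)^2\ge(cn^{2-\alpha/d})^n .
\]
This proves~\eqref{eq:moments}.
\end{proof}

\subsection{Prospects}

The condition $\alpha>d/2$ is the natural boundary for these results, since the variance of the local field can diverge when it fails. Within this range, three questions remain.

First, the lifetime in Theorem~\ref{thm:intro} is $\min\{\ee^{c\omega},\eps^{-c}\}$. We do not prove an exponential lifetime at a temperature that stays fixed as $\omega\to\infty$. A state of fixed positive deficiency per site may contain many spins whose local fields are resonant with the drive, so such a theorem would seem to need more information about the state than its entropy.

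Second, we prove that $D$ is almost conserved. We do not prove that it generates the evolution of local observables throughout the plateau.

Third, Theorem~\ref{thm:sharp} establishes the optimality of the exponent $\gamma$ only in linear response. To show that a particular system actually loses its energy by time $\exp(C\omega^\gamma)$, one would presumably need to understand its ergodic properties.

\appendix
\section{Supplementary Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Fix a state $\rho$ with $\dfc(\rho)\le\Delta$, and write $\langle A\rangle=\tr\rho A$.

\emph{Step 1: Centered terms.} Let $\mathcal A$ be a union of cells. For each index $v$ outside $\mathcal A$, let $F_v$ be a Hermitian operator supported in $\mathcal A$. We claim that
\begin{equation}\label{eq:step1}
\Big|\sum\nolimits_v\langle F_vG_v\rangle\Big|\le2\sqrt{b\Delta}\,\Big(\sum\nolimits_v\langle F_v^2\rangle\Big)^{1/2}.
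\end{equation}
Enumerate the cells outside $\mathcal A$. Let $\rho_i$ be the marginal of $\rho$ on $\mathcal A$ and the first $i$ of these cells. Let $\rho_i'$ be the tensor product of $\rho_{i-1}$ with the maximally mixed state on cell $i$. The relative entropies $\Delta_i$ of $\rho_i$ with respect to $\rho_i'$ telescope, and their sum is at most $\Delta$. We use the standard bound
\[
\frob{\sqrt{\rho_i}-\sqrt{\rho_i'}}^2\le-2\log\tr\big(\sqrt{\rho_i}\sqrt{\rho_i'}\big)\le\Delta_i .
\]
Let $X_i$ be the sum of $F_vG_v$ over the indices in cell $i$. Then $\tr\rho_i'X_i=0$, and $X_i^2\preccurlyeq b\sum_vF_v^2$, with the sum over the same indices. Both $\rho_i$ and $\rho_i'$ agree with $\rho$ on $\mathcal A$. The identity
\[
\rho_i-\rho_i'=\sqrt{\rho_i}\,\big(\sqrt{\rho_i}-\sqrt{\rho_i'}\big)+\big(\sqrt{\rho_i}-\sqrt{\rho_i'}\big)\sqrt{\rho_i'}
\]
and the Cauchy--Schwarz inequality now give
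\[
|\langle X_i\rangle|\le2\sqrt{b\Delta_i}\,\Big(\sum\nolimits_{v\text{ in cell }i}\langle F_v^2\rangle\Big)^{1/2}.
\]
Sum over $i$, and apply Cauchy--Schwarz again to obtain~\eqref{eq:step1}.

\emph{Step 2: Decoupling.} For a real symmetric matrix $S$, let $\mathcal Q(S)$ be the sum of $S_{uv}G_uG_v$ over the indices $u,v$ in different cells. Regard $G$ as a column of operators, and let $\Pi_{\mathcal A}$ be the coordinate projection onto the indices in $\mathcal A$. Define
\[
f(S)^2:=\max_{\mathcal A}\sum_v\big\langle(S\,\Pi_{\mathcal A}G)_v^2\big\rangle .
\]
If each cell joins $\mathcal A$ independently with probability $1/2$, then $\mathcal Q(S)=4\E_{\mathcal A}\sum_{v\notin\mathcal A}(S\,\Pi_{\mathcal A}G)_vG_v$. By~\eqref{eq:step1},
\begin{equation}\label{eq:step2}
|\langle\mathcal Q(S)\rangle|\le8\sqrt{b\Delta}\,f(S).
\end{equation}

\emph{Step 3: A bound for $f(W)$.} Let $\mathcal A$ attain the maximum in $f(W)$, and put $S=\Pi_{\mathcal A}W^2\Pi_{\mathcal A}$. Then $f(W)^2=\sum_{u,v}S_{uv}\langle G_uG_v\rangle$. The terms with $u$ and $v$ in the same cell add up to
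\[
\sum_{\text{cells }i\subset\mathcal A}\ \sum_w\Big\langle\Big(\sum\nolimits_{u\text{ in cell }i}W_{wu}G_u\Big)^2\Big\rangle\le b\,\frob{W}^2 .
\]
The other terms add up to $\langle\mathcal Q(S)\rangle$. For each union of cells $\mathcal A'$, we have $S\,\Pi_{\mathcal A'}=(\Pi_{\mathcal A}W)\,W\Pi_{\mathcal A\cap\mathcal A'}$, whence $f(S)\le\norm{W}f(W)$. By~\eqref{eq:step2},
\[
f(W)^2\le b\,\frob{W}^2+8\sqrt{b\Delta}\,\norm{W}\,f(W).
\]
It follows that $f(W)\le\sqrt b\,\frob{W}+8\sqrt{b\Delta}\,\norm{W}$. Insert this bound into~\eqref{eq:step2} with $S=W$.
\end{proof}

\end{document}
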